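# Exact Convex Relaxation of Optimal Power Flow with Binding Voltage and Line Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard convex relaxations of the optimal power flow (OPF) problem can fail when a voltage upper bound or a line limit binds. We add three small convex constraints per device, and prove that the resulting relaxation recovers the global optimum of the unmodified problem under conditions that can be checked a priori. One condition covers any topology, unbalanced phases, wye and delta devices, and any set of binding limits. It asks for enough curvature in the cost, and OPF becomes NP-hard if it is weakened by a constant factor. Another covers all convex costs of real power on moderately loaded single-phase feeders with inverters.

## I. Introduction

The OPF problem chooses the power injections of controllable devices so as to minimize a cost within the operating limits of a network. In distribution networks the limits are often the reason for solving it. Solar generation is curtailed because a voltage has reached its upper bound, and vehicle charging is deferred because a cable has reached its rating. These networks also have unbalanced phases and contain delta-connected devices.

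OPF is nonconvex. Its second-order cone (SOCP) and semidefinite (SDP) relaxations [3]–[5] give a global optimum when they are *exact*. They allow a line to lose more power than its flow warrants. When an upper limit binds, such a fictitious loss can be the cheapest way to dispose of surplus power, and the relaxation then fails.

The known conditions for exactness in radial networks, surveyed in [6], fall into three groups.

1. Some bounds on power injections are absent [7]. The multiphase result of [12] is of this kind.
2. Angle differences are small, with further restrictions on voltage magnitudes or reactive power [8].
3. The upper limits do not bind, or they are replaced by more conservative ones [1], [9], [10].

The third group accommodates fixed loads and realistic devices. Its central result is due to Gan, Li, Topcu, and Low [1], who shrink the feasible set until the voltage upper bounds cannot bind. This leaves two questions. Can a convex program solve the original problem when the limits do bind? And is there an a priori guarantee for unbalanced three-phase networks with bounded injections? The same authors asked for a three-phase guarantee in [2].

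### Summary of contributions

We answer both questions with one relaxation, called SDP+. It adds to the SDP relaxation a $3\times3$ matrix inequality, a $2\times2$ matrix inequality, and a linear inequality for each device. It removes no feasible point of OPF and changes the cost of none.

First, *SDP+ is exact on any network if the curvature of the cost exceeds an explicit threshold* (Theorem 2). The network may be meshed and unbalanced, with wye and delta devices. Voltage upper and lower bounds, current limits, and unbalance limits may all bind. The threshold depends only on the problem data and on one strictly feasible operating point.

Second, *on a moderately loaded single-phase feeder with inverters, SDP+ is exact for every convex cost of real power that increases strictly with the import* (Theorem 3). Linear costs are included, and the voltage upper bounds are arbitrary. The circular capability curve of an inverter supplies the curvature.

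Third, *curvature cannot be dispensed with* (Theorem 4). Without it, a single voltage upper bound makes OPF NP-hard on arbitrarily lightly loaded trees. The threshold of Theorem 2 is optimal up to an absolute constant, unless P = NP.

Section II defines OPF and SDP+. Section III gives the general condition, Section IV treats feeders with inverters, and Section V gives the hardness result. Section VI compares with prior work, and Section VII presents case studies. Proofs are in the appendices.

## II. The optimal power flow problem

For $a,b\in\mathbb C$, let $\langle a,b\rangle:=\mathrm{Re}(\bar ab)$. For real $a$, let $a^\pm:=\max\{\pm a,0\}$. Absolute values and inequalities of vectors and matrices are entrywise, as are quotients of vectors. The semidefinite order is written $\succeq$.

### A. Power flow model

A *port* is a pair of terminals to which one single-phase device is attached. It consists of a phase and the neutral for a wye connection, and of two phases for a delta connection. Several ports may share terminals. Index the ports by $i=1,\dots,n$, and let $V_i$, $I_i$, and $s_i$ be the voltage, injected current, and injected power.

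The rest of the network is a passive linear circuit, fed by a substation at fixed voltage. It may contain coupled lines, loops, shunts, and transformers. We describe it by its Thévenin equivalent:

$$V=E+ZI,\qquad s_i=V_i\bar I_i. \tag{1}$$

We regard all electrical quantities as functions of $I\in\mathbb C^n$. A function is called *quadratic* if it has the form

$$g(I)=I^HQI+2\,\mathrm{Re}(b^HI)+e,\qquad Q=Q^H,\quad e\in\mathbb R. \tag{2}$$

The real power $p_0$ imported at the substation is quadratic with $Q=0$. The loss $g_0:=p_0+\sum_i\mathrm{Re}\,s_i$ is quadratic with $Q_0=(Z+Z^H)/2$.

### B. The OPF problem

Device $i$ must satisfy $s_i\in\mathcal S_i$. The operating limits are $g_k(I)\le0$ for $k=1,\dots,K$, where $g_k$ is quadratic with coefficients $(Q_k,b_k,e_k)$. Voltages and line currents are affine in $I$, so this form covers upper and lower bounds on their magnitudes. It also covers bounds on the ratio of negative-sequence to positive-sequence voltage.

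$$\textbf{OPF:}\qquad \min_I\ F(I):=f_0(p_0)+\sum_{i=1}^nf_i(s_i)\qquad \text{s.t.}\quad s_i\in\mathcal S_i\ \ \forall i,\qquad g_k\le0\ \ \forall k\ge1.$$

We assume the following throughout.

- **A1.** The circuit is passive, so $Q_0\succeq0$.
- **A2.** Each $\mathcal S_i\subset\mathbb C$ is compact and convex.
- **A3.** The function $f_0:\mathbb R\to\mathbb R$ is convex and nondecreasing. Each $f_i(s)-m_i|s|^2$ is finite and convex on $\mathbb C$, for a given $m_i\ge0$.
- **A4.** The limits include $|V_i|^2\ge u_i^2$, with $u_i>0$, for every port. OPF is feasible.

Let $\sigma_i:=\max\{|s|:s\in\mathcal S_i\}$ be the rating of device $i$, and put $w_i:=\sigma_i/u_i^2$. Feasible points satisfy $|I|\le\sigma/u$, so OPF has an optimum.

Fix a disc $\mathcal D_i\supseteq\mathcal S_i$ with center $o_i$ and diameter $\Delta_i\le2\sigma_i$. For a fixed load take $\Delta_i=0$. The set of controllable ports is $\mathcal C:=\{i:\Delta_i>0\}$.

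### C. The relaxation

Introduce a Hermitian matrix $L$ in place of $II^H$. For $g$ as in (2), write

$$[g]:=\mathrm{tr}(QL)+2\,\mathrm{Re}(b^HI)+e.$$

Likewise $[s_i]:=E_i\bar I_i+(ZL)_{ii}$. Introduce also $t_i\in\mathbb C$ in place of $s_i\bar V_i$, and $\tau_i\in\mathbb R$ in place of $|s_i|^2$.

$$\textbf{SDP+:}\qquad\min_{X=(I,L,t,\tau)}\ \tilde F(X):=f_0([p_0])+\sum_i\Big(f_i([s_i])+m_i\big(\tau_i-|[s_i]|^2\big)\Big)$$

subject to, for all $i$ and all $k\ge1$,

$$L\succeq II^H,\qquad [s_i]\in\mathcal S_i,\qquad [g_k]\le0, \tag{3a}$$

$$\begin{pmatrix}1&\bar V_i&\overline{[s_i]}\\ V_i&[|V_i|^2]&\bar t_i\\ {[s_i]}&t_i&\tau_i\end{pmatrix}\succeq0, \tag{3b}$$

$$\begin{pmatrix}[|V_i|^2]&\bar t_i\\ t_i&\tau_i\end{pmatrix}\succeq u_i^2\begin{pmatrix}1&I_i\\ \bar I_i&L_{ii}\end{pmatrix}, \tag{3c}$$

$$\tau_i-2\langle o_i,[s_i]\rangle+|o_i|^2\le\Delta_i^2/4. \tag{3d}$$

SDP+ is convex. Constraint (3a) alone is the usual SDP relaxation, written in currents.

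The *lift* of a feasible point $I$ of OPF has $L=II^H$, $t_i=s_i\bar V_i$, and $\tau_i=|s_i|^2$. At a lift, the matrix in (3b) is an outer product. The matrix on the left of (3c) is $|V_i|^2$ times the one on the right, and (3d) says $s_i\in\mathcal D_i$. Moreover $\tilde F=F$. Hence SDP+ is a relaxation of OPF.

**Definition 1.** SDP+ is *exact* if it has the same optimal value as OPF and the component $I$ of each of its solutions is optimal for OPF.

## III. A sufficient condition

The condition has two parts. C1 concerns the loading of the network. C2 compares the curvature of the cost with that of the limits.

### A. Statement of the condition

- **C1.** The spectral radius of $\mathrm{diag}(w)|Z|$ is less than 1.

**Theorem 1.** *If C1 holds, then every feasible point of SDP+ with $\tau_i=|[s_i]|^2$ for all $i$ is the lift of a feasible point of OPF.*

Theorem 1 is proved in Appendix A. It shows that the only nonconvexity left in OPF is one scalar equation per controllable device.

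The proof does not use convexity of $\mathcal S_i$. Constraints (3b) and (3d) force $\tau_i=|[s_i]|^2$ when $[s_i]$ lies on the boundary of $\mathcal D_i$. So for fixed loads and on/off devices, SDP+ with the binary choices retained is an exact mixed-integer convex model, whatever the cost and the limits.

To state C2 we need some notation. Under C1, the matrix

$$G:=\big(\mathrm{diag}(u)-\mathrm{diag}(\sigma/u)|Z|\big)^{-1} \tag{4}$$

exists and is entrywise nonnegative. Choose the following data.

- Bounds $0\le\underline c\le\overline c$ on the subgradients of $f_0$ at feasible values of $p_0$.
- A real vector $\rho$ with $Q_0\succeq\mathrm{diag}(\rho)$. The choice $\rho=0$ is always allowed.
- Vectors $\beta_k\ge0$ such that $|Q_kI+b_k|\le\beta_k$. For $k=0$ this is required at all feasible points, and for $k\ge1$ at those where $g_k=0$. One may take $\beta_k=|Q_k|(\sigma/u)+|b_k|$.

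Let $N_0:=\mathrm{diag}(\rho^-)$. For $k\ge1$ let $N_k:=|Q_k^-|$, where $Q_k^-\succeq0$ is the negative part in the spectral decomposition of $Q_k$. Thus $N_k=0$ for an upper bound on a voltage or a current. With $\mathrm{sym}\,A:=(A+A^T)/2$, define two matrices indexed by $\mathcal C$:

$$H_k:=\Big(\mathrm{sym}\ G^T\big(2\,\mathrm{diag}(G^T\beta_k)|Z|+N_k\big)G\Big)_{\mathcal C\mathcal C},\qquad M:=\mathrm{diag}\big(m_i+\underline c\,\rho_i^+/u_i^2\big)_{i\in\mathcal C}. \tag{5}$$

Finally, let $I^\circ$ be any feasible point with margins $g_k(I^\circ)\le-\delta_k<0$ for $k\ge1$. A typical choice is the power flow with all generation curtailed. Let $\underline F$ be a lower bound on the optimal cost, and take

$$\Gamma>\max\{F(I^\circ)-\underline F,\ \Delta^TM\Delta\}. \tag{6}$$

- **C2.** $\ \overline c\,H_0+(\Gamma/\delta_k)H_k\prec M$ for $k=1,\dots,K$.

**Theorem 2.** *If C1 and C2 hold, then SDP+ is exact. OPF has exactly one local optimum $I^*$, and every solution of SDP+ has $I=I^*$ and $L=I^*I^{*H}$.*

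The margins are required only at $I^\circ$. Any number of limits may bind at $I^*$. The theorem and the next three statements are proved in Appendix B.

For quadratic curtailment or tracking costs, the condition has a closed form that does not involve the number of buses.

**Corollary 1.** *Let the limits be $u\le|V_i|\le\overline u$. Let the cost be $\sum_{i\in\mathcal C}|s_i-\hat s_i|^2/\Delta_i$, with targets $\hat s_i\in\mathcal S_i$. Put $\zeta:=\max_{i,j}|Z_{ij}|$, and assume $h:=u-\zeta\sum_i\sigma_i/u>0$. Then SDP+ is exact if some feasible point satisfies $u^2+\delta\le|V_i|^2\le\overline u^2-\delta$ for all $i$, where*

$$\delta>\Big(1+\frac{2\overline u}{h}\Big)\Big(\frac{\zeta\sum_i\Delta_i}{h}\Big)^2. \tag{7}$$

The controls move the voltages at first order in their range, while the margin in (7) is of second order. A second-order margin also suffices for loss minimization, where the resistances supply the curvature.

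**Corollary 2.** *Fix $Z$, $E$, $u$, $\mathcal C$, and the pairs $(Q_k,b_k)$. Suppose that the loss is $I^HQ_0I$, that $(Q_0)_{\mathcal C\mathcal C}\succ0$, and that the cost is the loss. There are constants $C,\epsilon_0>0$ such that SDP+ is exact whenever $\max_i\sigma_i\le\epsilon\le\epsilon_0$ and $\min_k\delta_k\ge C\epsilon^2$.*

When the cost has no curvature, the same matrices bound the gap.

**Proposition 1.** *Assume C1 and $\varepsilon:=\max_{k\ge1}\Delta^TH_k\Delta/\delta_k<1$. Then the optimal values $F^*$ of OPF and $\tilde F^*$ of SDP+ satisfy*

$$0\le F^*-\tilde F^*\le\frac{\overline c\,\Delta^TH_0\Delta+\varepsilon\,(F(I^\circ)-F^*)}{1-\varepsilon}.$$

### B. Interpretation of C1 and C2

Think of $I$ and $L-II^H$ as the mean and covariance of a fluctuating current. Fictitious loss is the loss caused by the fluctuation. The usual relaxation lets any device fluctuate, even a fixed load.

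Constraint (3c) says that a device's current can fluctuate only if its power or its voltage does. Current fluctuations move the voltages through $Z$, and voltage fluctuations move the currents through $w$. C1 says that this loop has gain less than 1. Every fluctuation must then originate at a controllable device.

The constant 1 cannot be raised in Theorem 1. Take $E=1$ and one resistor $r$ feeding a fixed real load $\sigma$. Let $V_-<V_+$ solve $V(1-V)=\sigma r$, and set $u=V_-$. The midpoint of the two lifts has $\tau=|[s]|^2$ but is not a lift. The gain is $V_+/V_-$, which tends to 1 as $\sigma r\uparrow1/4$.

In C2, the matrix $M$ measures what a fluctuation costs, and $H_k$ bounds how far it can relieve limit $k$. The number $\Gamma/\delta_k$ bounds the price of that limit. So C2 says that fluctuation never pays.

### C. Proof idea

Let $I^*$ be a feasible point of OPF, and mark its quantities with a star. Let $X$ be feasible for SDP+. For a complex affine function $a$ of the currents, put $\|a\|:=[|a|^2]^{1/2}$. This is a seminorm because $L\succeq II^H$. Define

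$$x_i:=\|I_i-I_i^*\|,\qquad D_i:=\big(\tau_i-2\langle s_i^*,[s_i]\rangle+|s_i^*|^2\big)^{1/2}.$$

**Lemma 1.** *We have $|[s_i]-s_i^*|\le D_i\le\Delta_i$, and*

$$u_ix_i\le D_i+\frac{\sigma_i}{u_i}\|V_i-V_i^*\|,\qquad \|V_i-V_i^*\|\le(|Z|x)_i. \tag{8}$$

*In particular, C1 implies $x\le GD$.*

The lemma is proved in Appendix A. Now take $I^*$ to be a local optimum. The proof of Theorem 2 has three steps.

- **S1.** Expand the Lagrangian about $I^*$. The first-order terms vanish, and the remainder is bounded by a quadratic form in $x$.
- **S2.** Use Lemma 1 to express that bound through the controllable devices alone. This step is not available for the usual relaxation.
- **S3.** Apply the resulting inequality to the lift of $I^\circ$, which bounds the multipliers. Then apply it to an arbitrary $X$.

## IV. Radial networks with inverters

C2 can fail when the cost is linear, as it is when one maximizes solar output. We now show that the shape of the device sets can replace the curvature of the cost.

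The network is a single-phase tree without shunts, as in [1], with substation bus 0 at voltage $V_0$. Each bus $i\ge1$ has one port. Line $i$ joins bus $i$ to its parent $\hat i$ and has impedance $z_i$. Lines of zero impedance are allowed, so several devices can share a location.

Let $\mathcal P_i$ be the set of lines between bus $i$ and bus 0. Then $Z_{ij}=\sum_{e\in\mathcal P_i\cap\mathcal P_j}z_e$. We assume the following.

- **A5.** Exactly one line leaves the substation, and its impedance is nonzero. All reactances are nonnegative. For some $\kappa_r,\kappa_x\in(0,1]$, every line has $\mathrm{Re}\,z_e\ge\kappa_r|z_e|$, and every bus has $\mathrm{Im}\,Z_{ii}\ge\kappa_x\sum_{e\in\mathcal P_i}|z_e|$.
- **A6.** The limits are $u\le|V_i|\le\overline u_i$. The function $f_0$ is strictly increasing. Each $f_i$ depends only on $\mathrm{Re}\,s_i$, and $m_i=0$.
- **A7.** If $s\in\mathcal S_i$, $q\ge0$, and $s-\mathbf iq\in\mathcal D_i$, then $s-\mathbf iq\in\mathcal S_i$.

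A7 holds for a solar or battery inverter, $\mathcal S_i=\{s:\underline p_i\le\mathrm{Re}\,s\le\overline p_i,\ |s|\le\sigma_i\}$, with $\mathcal D_i=\{|s|\le\sigma_i\}$. It holds for a fixed load. It also holds for a continuous reactive compensator, whose set is a vertical diameter of $\mathcal D_i$.

- **C3.** For some $\xi>0$,

$$\sum_j\mathrm{Re}(Z_{ij})\,\sigma_j\le\kappa_r\xi u^2\quad\forall i,\qquad \xi\le\frac{\kappa_x}{5(1+\kappa_x)},\qquad (1+\xi)u<|V_0|.$$

**Theorem 3.** *Assume A5–A7. If C3 holds, then SDP+ is exact, and every local optimum of OPF is a global optimum.*

The theorem is proved in Appendix C. C3 does not involve the costs, the upper bounds $\overline u_i$, or the number of buses, and it needs no strictly feasible point.

The last inequality in C3 keeps the voltage lower bounds from binding. It is automatic when $u\le0.9|V_0|$. When resistance equals reactance on every line, the first two inequalities hold if $\sum_j\mathrm{Re}(Z_{ij})\sigma_j\le0.058u^2$.

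The physical reason for the theorem is as follows. By (3d), an inverter that fluctuates must keep its mean output strictly inside its capability circle. It could spend that headroom on absorbing reactive power instead. Under C3, absorption is the better way to lower the voltages.

## V. Necessity of curvature

Theorem 2 uses curvature of the cost, and Theorem 3 uses curvature of the device sets. The next result shows that no efficient method can do without both, unless P = NP.

**Theorem 4.** *Fix a rational $\alpha\in(0,0.01]$. Consider single-phase trees of depth two with $V_0=1$, $\max_i\sum_j|Z_{ij}|\sigma_j\le3\alpha$, and $f_0(p_0)=p_0$. Each $\mathcal S_i$ is a horizontal segment. The limits are one voltage upper bound and lower bounds $u_i=0.9$ that never bind. Computing the optimal cost, to a tolerance given in binary, is NP-hard in each of the following cases.*

1. *All $f_i$ with $i\ge1$ are zero.*
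2. *C1 holds, and C2 holds with its right side $M$ replaced by $60M$.*

The theorem is proved in Appendix D. Its instances satisfy the a priori network condition of [1]. So the modification made in [1] cannot be avoided for general device sets merely by choosing a better relaxation.

The hardness is of the weak kind, and is consistent with the approximation scheme for trees in [21].

## VI. Connection with prior results

**Single-phase feeders.** The closest result is [1]. It allows arbitrary injection sets that are bounded above, and it lets voltage lower bounds bind, but it keeps the upper bounds from binding. The works [9], [10] add shunts and current limits, again on a smaller feasible set. The work [11] combines the conditions of [1] and [7] region by region.

All of these prove that the standard cone constraints are tight. Theorems 2 and 3 apply to instances where the standard relaxation has a positive gap, as Section VII shows. They do not contain the theorem of [1], which tolerates heavier loads.

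**Multiphase networks.** The result of [12] treats wye-connected trees in which no two buses that carry a cost or an active injection bound are adjacent. Its a priori form requires unbounded injections at the neighbors of such buses. The work [14] studies a feasibility problem used to approximate dispatchable regions. For delta connections, [13] recovers an optimum provided the computed voltage matrix has rank one.

We know of no earlier a priori guarantee for the unmodified problem that allows bounded injections at every bus, delta connections, and binding limits.

**Techniques.** Constraints (3b)–(3d) are a small part of the second-order moment relaxation [15], which was applied to OPF in [16]. Exactness of first-order relaxations near a feasible point, for proximal or penalized objectives, is studied in [17], [18]. C1 is a variant of known conditions for a nonsingular power flow Jacobian [19]. The use of strongly convex sets and functions to offset weak convexity goes back at least to [22], and bounding multipliers by a Slater point is classical. The link between exactness and the absence of spurious local optima is studied in [23].

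**Hardness.** AC feasibility on trees is NP-hard by [20], whose reduction fixes the voltage magnitudes. Theorem 4 also encodes a subset-sum problem on a star. It needs only one upper bound, and it works at arbitrarily light loading with a known strictly feasible point.

## VII. Case studies

The numbers below come from closed-form calculations. We report no solver experiments.

### A. SDP+ is exact where SOCP is not

Take two buses with $V_0=1$, $z=0.06(1+\mathbf i)$, and $0.9\le|V_1|\le1.05$. A solar plant injects real power $p\in[0,1]$ at cost $(1-p)^2$. The point $p=0$ has margin $0.1025$, and any margin above $0.041$ satisfies (7).

| Method | Output $p$ | Outcome |
|---|---|---|
| SOCP or SDP relaxation | 1 | violates the voltage bound |
| Modified problem of [1] | 0.854 | curtails 43% more than necessary |
| SDP+ | 0.898 | global optimum |

For Theorem 3, take $z=0.04(1+\mathbf i)$, $0.9\le|V_1|\le1.02$, the inverter $\{s:\mathrm{Re}\,s\ge0,\ |s|\le1\}$, and the linear cost $0.01p_0-\mathrm{Re}\,s_1$. C3 holds with $\xi=0.07$, so SDP+ is exact.

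Every feasible point of this problem has $\mathrm{Re}\,s_1<0.925$ and cost above $-0.94$. The SOCP relaxation reaches a cost below $-1$, with $s_1=1$ and a loss of $0.495$.

### B. Two real feeders

Consider the Southern California Edison feeders tabulated in [1], omitting devices at the substation. The spectral radius in C1 is at most $\zeta\sum_i\sigma_i/u^2$. In per unit, with $u=0.9$:

| Feeder | $\zeta$ | $\sum_i\sigma_i$ | Bound on the spectral radius |
|---|---|---|---|
| 47-bus | 0.01071 | 22.5 | 0.30 |
| 56-bus | 0.0525 | 11.24 | 0.73 |

Hence Theorem 1 applies to both.

On the 47-bus feeder, fix the loads and capacitors at any values within their ratings. Let the 6.4 MW of solar generation be curtailable at unity power factor, with cost $\sum_i(\overline p_i-p_i)^2/\overline p_i$ and limits $0.95\le|V_i|\le1.05$. The right side of (7) is less than $0.04$. So SDP+ is exact whenever some dispatch keeps all voltages in $[0.971,1.030]$.

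The 56-bus feeder does not pass the test (7). Neither feeder satisfies C3 with all devices at nameplate rating.

## VIII. Conclusion

Binding limits do not force one to modify OPF. With three more convex constraints per device, the SDP relaxation is exact on networks of any topology and any number of phases under C1 and C2. On single-phase feeders with inverters, it is exact for all convex costs covered by A6 under C3. Some curvature is necessary for these conclusions, and C2 asks for the right amount up to a constant factor.

Both C2 and C3 add device ratings in absolute value, so they are conservative on heavily loaded feeders. Sharper tests remain open, as does a multiphase version of Theorem 3.

## Appendix A. Proofs of Lemma 1 and Theorem 1

Fix a port $i$ and write $v:=[|V_i|^2]$. The matrix in (3b) is the Gram matrix of three vectors $\mathsf e,\mathsf v,\mathsf s$, for an inner product that is linear in its first argument. Evaluate the quadratic forms in (3c) at $(-a,1)^T$. This gives, for every $a\in\mathbb C$,

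$$u_i^2\|I_i-a\|^2\le\tau_i-2\,\mathrm{Re}(at_i)+|a|^2v=\|\mathsf s-\bar a\mathsf v\|_2^2. \tag{9}$$

*Proof of Lemma 1.* We have $D_i=\|\mathsf s-s_i^*\mathsf e\|_2$, and $\mathsf e$ is a unit vector. Hence $D_i\ge|[s_i]-s_i^*|$. By (3d),

$$D_i\le\|\mathsf s-o_i\mathsf e\|_2+|o_i-s_i^*|\le\Delta_i.$$

Since $s_i^*=V_i^*\bar I_i^*$,

$$\mathsf s-\bar I_i^*\mathsf v=(\mathsf s-s_i^*\mathsf e)-\bar I_i^*(\mathsf v-V_i^*\mathsf e).$$

Moreover $\|\mathsf v-V_i^*\mathsf e\|_2=\|V_i-V_i^*\|$ and $|I_i^*|\le\sigma_i/u_i$. So (9) with $a=I_i^*$ gives the first inequality in (8). The second follows from (1) and the triangle inequality. Together they give $G^{-1}x\le D$, and $G\ge0$. ∎

*Proof of Theorem 1.* If $\tau_i=|[s_i]|^2$, then $\mathsf s=[s_i]\mathsf e$, and so $t_i=[s_i]\bar V_i$. Constraint (3c) gives $v\ge u_i^2$.

Let $\Sigma:=L-II^H\succeq0$ and $y_i:=\Sigma_{ii}^{1/2}$. Taking $a=\bar t_i/v$ in (9) yields

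$$u_i^2y_i^2\le|[s_i]|^2\,\frac{v-|V_i|^2}{v}\le\frac{\sigma_i^2}{u_i^2}(Z\Sigma Z^H)_{ii}\le\frac{\sigma_i^2}{u_i^2}(|Z|y)_i^2.$$

Hence $0\le y\le\mathrm{diag}(w)|Z|y$. Iterating and using C1 gives $y=0$. So $L=II^H$, the point is a lift, and $I$ is feasible by (3a). ∎

## Appendix B. Proof of Theorem 2 and its consequences

### Multipliers

**Lemma 2.** *Assume C1, and let $I^*$ be a local optimum of OPF. There exist $\mu_0,\dots,\mu_K\ge0$, not all zero, $c\in\mu_0\,\partial f_0(p_0^*)$, and $\lambda\in\mathbb C^n$ such that:*

1. *$\mu_kg_k(I^*)=0$ for $k\ge1$;*
2. *$s_i^*$ minimizes $\varphi_i(s):=\mu_0f_i(s)-\langle\lambda_i,s\rangle$ over $\mathcal S_i$;*
3. *$I^*$ is a stationary point of $\mathcal L:=cp_0+\sum_{k\ge1}\mu_kg_k+\sum_i\langle\lambda_i,s_i\rangle$;*
4. *the vector $\pi:=c\mathbf 1-\lambda$ satisfies $|\pi|\le2G^T\big(c\beta_0+\sum_{k\ge1}\mu_k\beta_k\big)$.*

*Proof.* Treat $s$ and $p_0$ as separate variables, tied to $I$ by equality constraints with multipliers $\lambda$ and $c$. The Fritz John rule [24, Theorem 6.1.1] applies to locally Lipschitz problems over a closed set and needs no constraint qualification. It gives items 1–3 with $(\mu_0,\dots,\mu_K,c,\lambda)\ne0$.

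Write $\mathcal L=cg_0+\sum_{k\ge1}\mu_kg_k-\sum_i\langle\pi_i,s_i\rangle$, and put

$$r:=c(Q_0I^*+b_0)+\sum_{k\ge1}\mu_k(Q_kI^*+b_k).$$

Stationarity reads

$$\bar V_i^*\pi_i+\sum_jZ_{ji}\bar I_j^*\bar\pi_j=2\bar r_i\qquad\forall i.$$

Taking absolute values gives $(G^T)^{-1}|\pi|\le2|r|$. With item 1 and the definition of $\beta_k$, this proves item 4.

If all of $\mu_0,\dots,\mu_K$ were zero, then $c=0$, and item 4 would give $\lambda=0$. This is a contradiction. ∎

Let $X$ be feasible for SDP+, and put $F^*:=F(I^*)$. Item 1 and the subgradient inequality for $f_0$ give

$$\mu_0(\tilde F-F^*)+\sum_{k\ge1}\mu_k[g_k]\ \ge\ [\mathcal L]-\mathcal L(I^*)+\sum_i\Phi_i, \tag{10}$$

where

$$\Phi_i:=\varphi_i([s_i])-\varphi_i(s_i^*)+\mu_0m_i\big(\tau_i-|[s_i]|^2\big).$$

By item 2 and A3, $\varphi_i([s_i])-\varphi_i(s_i^*)\ge\mu_0m_i|[s_i]-s_i^*|^2$. Hence $\Phi_i\ge\mu_0m_iD_i^2\ge0$.

### The second-order term

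Let

$$Y:=(L-II^H)+(I-I^*)(I-I^*)^H\succeq0.$$

Then $Y_{ii}=x_i^2$ and $|Y_{ij}|\le x_ix_j$. Since $\mathcal L$ is quadratic and stationary at $I^*$,

$$\begin{aligned}
[\mathcal L]-\mathcal L(I^*)&=c\,\mathrm{tr}(Q_0Y)+\sum_{k\ge1}\mu_k\mathrm{tr}(Q_kY)-\sum_i\langle\pi_i,(ZY)_{ii}\rangle\\
&\ge c\sum_i\rho_i^+x_i^2-x^T\Big(cN_0+\sum_{k\ge1}\mu_kN_k+\mathrm{diag}(|\pi|)|Z|\Big)x.
\end{aligned}$$

Put $d:=(G^{-1}x)^+$. Then $x\le Gd$ and $d_i\le u_ix_i$. Lemma 1 gives $d\le D\le\Delta$, so $d$ is supported on $\mathcal C$.

The matrix in parentheses above is entrywise nonnegative. We may therefore bound $|\pi|$ by item 4 and replace $x$ by $Gd$ in that term. Since $\mu_0\underline c\le c\le\mu_0\overline c$, inequality (10) becomes

$$\mu_0(\tilde F-F^*)+\sum_{k\ge1}\mu_k[g_k]\ \ge\ \mu_0\,d^TPd-\sum_{k\ge1}\mu_k\,d^TH_kd,\qquad P:=M-\overline cH_0. \tag{11}$$

### Proof of Theorem 2

Let $T:=\sum_{k\ge1}\mu_k\delta_k$. For $d\ge0$ with $d\ne0$, C2 gives

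$$0\le d^TH_kd<(\delta_k/\Gamma)\,d^TPd. \tag{12}$$

Apply (11) to the lift of $I^\circ$. By (6) and (12),

$$\mu_0\Gamma-T\ge(\mu_0\Gamma-T)\,\frac{d^TPd}{\Gamma}.$$

Here $d^TPd\le\Delta^TM\Delta<\Gamma$, so $T\le\mu_0\Gamma$. The multipliers are not all zero, so $\mu_0>0$. Normalize $\mu_0=1$.

Now let $X$ be any feasible point. If $d\ne0$, then (12) and $T\le\Gamma$ make the right side of (11) positive, and so $\tilde F>F^*$. If $d=0$, then $x=0$ and $Y=0$. In that case $I=I^*$, $L=I^*I^{*H}$, and $\tilde F\ge F^*$.

Thus the lift of $I^*$ solves SDP+, and every solution has the stated form. The local optimum $I^*$ was arbitrary, so it is the only one. ∎

### Proof of Corollary 1

The column sums of $\mathrm{diag}(w)|Z|$ are at most $\zeta\sum_i\sigma_i/u^2<1$. So C1 holds, and the column sums of $G$ are at most $1/h$.

For a limit on $|V_j|^2$, entry $i$ of $Q_kI+b_k$ has modulus $|Z_{ji}||V_j|\le\zeta\overline u$. The entries of $N_k$ are at most $\zeta^2$. Take $\beta_k=\zeta\overline u\mathbf 1$, $\overline c=0$, and $M=\mathrm{diag}(1/\Delta_i)$. For every real vector $d$,

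$$d^TH_kd\le\Big(1+\frac{2\overline u}{h}\Big)\frac{\zeta^2}{h^2}\|d\|_1^2,\qquad \|d\|_1^2\le\Big(\sum_i\Delta_i\Big)d^TMd.$$

With $\underline F=0$, any $\Gamma>\sum_i\Delta_i$ satisfies (6). Hence (7) implies C2. ∎

### Proof of Corollary 2

Here $\underline c=\overline c=1$. On $\mathcal C$, let $\rho_i$ be half the least eigenvalue of $(Q_0)_{\mathcal C\mathcal C}$. Elsewhere take $\rho_i$ negative enough that $Q_0\succeq\mathrm{diag}(\rho)$, which is possible by a Schur complement. Then $M\succ0$ does not depend on $\epsilon$.

As $\epsilon\to0$, C1 holds, $G=\mathrm{diag}(u)^{-1}+O(\epsilon)$, and $\beta_0=O(\epsilon)$. Since $N_0$ vanishes on $\mathcal C$, we get $H_0=O(\epsilon)$. Also $H_k=O(1)$ for $k\ge1$, and (6) holds with $\underline F=0$ and some $\Gamma=O(\epsilon^2)$. So C2 holds when $\epsilon_0$ is small and $C$ is large. ∎

### Proof of Proposition 1

Let $I^*$ be a global optimum, and put $h_0:=\overline c\,\Delta^TH_0\Delta$. Since $0\le d\le\Delta$, the right side of (11) is at least $-\mu_0h_0-\varepsilon T$. At the lift of $I^\circ$ this gives

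$$(1-\varepsilon)T\le\mu_0\big(F(I^\circ)-F^*+h_0\big).$$

So $\mu_0>0$, and we normalize $\mu_0=1$. Every feasible $X$ then satisfies $F^*-\tilde F\le h_0+\varepsilon T$. Substituting the bound on $T$ completes the proof. ∎

## Appendix C. Proof of Theorem 3

### Preliminaries

Let $\mathcal T_e:=\{h:e\in\mathcal P_h\}$ be the set of buses below line $e$. Define

$$J_e:=\sum_{h\in\mathcal T_e}I_h,\qquad S_e:=V_e\bar J_e,\qquad W_e:=\sum_{h\in\mathcal T_e}w_h,\qquad A_{ij}:=\sum_{e\in\mathcal P_i\cap\mathcal P_j}|z_e|.$$

By C3 and A5, we have $\xi\le0.1$, $\kappa_x\ge5\xi/(1-5\xi)$, and

$$\sum_{e\in\mathcal P_i}\mathrm{Re}(z_e)W_e\le\kappa_r\xi,\qquad \sum_{e\in\mathcal P_i}|z_e|W_e=(Aw)_i\le\xi. \tag{13}$$

In particular C1 holds.

Let $I^*$ be a local optimum, with multipliers from Lemma 2. Since $|J_e^*|\le uW_e$, the voltages at a bus and at any of its ancestors differ by at most $u\xi$. This has two consequences.

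- No lower bound binds, because $|V_h^*|\ge|V_0|-u\xi>u$.
- If $j$ is an ancestor of $h$, then $|V_h^*|\le1.1|V_j^*|$.

Let $\mu=(\mu_1,\dots,\mu_n)$ be the multipliers of the upper bounds, and put $\nu_e:=\sum_{k\in\mathcal T_e}\mu_k$. Define

$$\eta:=\frac{2.4\xi}{1-2.4\xi},\qquad C:=c\kappa_r,\qquad\theta:=\frac{(1-\eta)C}{2},$$

$$\Theta:=2A\mu,\qquad\chi_i:=(\Theta_i-\theta)^+,\qquad\Psi_i:=C+\chi_i.$$

The quantities $\Theta$, $\chi$, and $\Psi$ are nondecreasing away from the root, and $\Theta_0=\chi_0=0$. The lower bound on $\kappa_x$ gives

$$\kappa_x\theta\ge\eta C,\qquad \kappa_x-\eta\ge\frac{2.6\,\xi(1+\eta)}{1-5\xi}. \tag{14}$$

If $\mu_0>0$, then $c>0$ because $f_0$ is strictly increasing. If $\mu_0=0$, then $c=0$ and $\mu\ne0$, and A5 gives $\chi_i=\Theta_i>0$ for all $i\ge1$. In both cases $\Psi_i>0$ for $i\ge1$.

**Lemma 3.** *Let $\tilde A_{ij}=\sum_{e\in\mathcal P_i\cap\mathcal P_j}a_e$ with $0\le a_e\le|z_e|$, and let $\tilde\Theta=2\tilde A\mu$. Then, for every $i$,*

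$$\sum_h\tilde A_{ih}w_h(\tilde\Theta_h-\tilde\Theta_i)^+\le\xi\tilde\Theta_i.$$

*Proof.* If $\tilde A_{hk}>\tilde A_{ik}$, then the path from the root to $i$ leaves $\mathcal P_k$ before the path to $h$ does. In that case $\tilde A_{ih}=\tilde A_{ik}$. So the left side is at most $2\sum_k\mu_k\tilde A_{ik}\sum_h\tilde A_{hk}w_h$. Now apply (13). ∎

Fix a feasible point $X$ of SDP+. Put

$$\alpha_e:=S_e^*/|V_e^*|^2,\qquad y_e:=\|J_e-\bar\alpha_eV_e\|.$$

Note that $\bar\alpha_e=J_e^*/V_e^*$ and $|\alpha_e|\le W_e$. The theorem follows from four claims.

### The Lagrangian on a tree

**Claim 1.** *Put $\lambda_0:=c$. There are real numbers $\gamma_e,\omega_e$ such that $[\mathcal L]-\mathcal L(I^*)=\sum_e\gamma_ey_e^2$ and*

$$\gamma_e=\langle\lambda_{\hat e}-\omega_ez_e,z_e\rangle,\qquad \omega_e=\nu_e-\sum_{f\in\mathcal T_e}\gamma_f|\alpha_f|^2,\qquad \lambda_e=\lambda_{\hat e}-2\omega_ez_e-2\gamma_e\alpha_e. \tag{15}$$

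*Proof.* Solve the first two equations from the leaves upward. Each step is a $2\times2$ linear system with determinant $1-|z_e|^2|\alpha_e|^2>0$.

By power balance, and up to an additive constant,

$$\mathcal L=\sum_e\Big(\langle\lambda_e-\lambda_{\hat e},S_e\rangle+\langle\lambda_{\hat e},z_e\rangle|J_e|^2+\mu_e|V_e|^2\Big).$$

For each $e$, add $\omega_e$ times the identity

$$|V_{\hat e}|^2-|V_e|^2+2\langle z_e,S_e\rangle-|z_e|^2|J_e|^2=0.$$

The coefficient of $|J_e|^2$ becomes $\gamma_e$, and that of $|V_e|^2$ becomes $\gamma_e|\alpha_e|^2$. Thus, up to a constant,

$$\mathcal L=\sum_e\gamma_e|J_e-\bar\alpha_eV_e|^2+\sum_e\langle\lambda_e-\lambda_{\hat e}+2\omega_ez_e+2\gamma_e\alpha_e,\ S_e\rangle.$$

The first sum and its derivative vanish at $I^*$. So the second sum is stationary there.

The derivative of $I\mapsto S$ at $I^*$ is invertible. Indeed, $dS=0$ implies $|dJ_e|\le W_e|dV_e|$. Then $\|dV\|_\infty\le\xi\|dV\|_\infty$ by (13), so $dV$, $dJ$, and $dI$ vanish. Hence all coefficients in the second sum are zero. ∎

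### Bounds on the prices

The next claim says that wherever loss on a line has a negative price, reactive power has a comparably negative price at every bus below that line.

**Claim 2.** *For every line, $\gamma_e\ge|z_e|\big(\theta-(1+\eta)\chi_e\big)$. For every bus with $\chi_i>0$, we have $-\mathrm{Im}\,\lambda_i\ge(\kappa_x-\eta)\chi_i$.*

*Proof.* Define

$$\Pi_i:=2\sum_{e\in\mathcal P_i}\nu_ez_e=2(Z\mu)_i,\qquad U_i:=\sum_{e\in\mathcal P_i}|\gamma_e|W_e,\qquad \mathcal E_i:=2U_i+2\sum_fA_{if}|\gamma_f|W_f^2.$$

Summing (15) along paths gives

$$|\lambda_i-c+\Pi_i|\le\mathcal E_i,\qquad \big|\gamma_e-c\,\mathrm{Re}\,z_e+\langle\Pi_{\hat e}+\nu_ez_e,z_e\rangle\big|\le|z_e|\mathcal E_e. \tag{16}$$

All impedances lie in the closed first quadrant, so

$$0\le\langle\Pi_{\hat e}+\nu_ez_e,z_e\rangle\le|z_e|\Theta_e\le|z_e|(\theta+\chi_e). \tag{17}$$

Since $|z_e|\theta\le c\,\mathrm{Re}\,z_e$, it follows that

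$$|\gamma_e|\le c\,\mathrm{Re}\,z_e+|z_e|(\chi_e+\mathcal E_e).$$

Let $\eta':=\max_{i\ge1}\mathcal E_i/\Psi_i$. By (13) and monotonicity, $U_i\le(1+\eta')\xi\Psi_i$.

We have $\Psi_h\le\Psi_i+(\Theta_h-\Theta_i)^+$ and $\Theta_i\le\Psi_i$. So Lemma 3 gives $\sum_hA_{ih}w_h\Psi_h\le2\xi\Psi_i$. Also $A_{if}\le A_{ih}$ for $f\in\mathcal P_h$. Therefore

$$\sum_fA_{if}|\gamma_f|W_f^2=\sum_hw_h\sum_{f\in\mathcal P_h}A_{if}|\gamma_f|W_f\le\sum_hA_{ih}w_hU_h\le2(1+\eta')\xi^2\Psi_i.$$

Hence $\eta'\le(1+\eta')(2\xi+4\xi^2)\le2.4\xi(1+\eta')$. This means $\eta'\le\eta$, that is, $\mathcal E\le\eta\Psi$.

Now (16) and (17) give

$$\gamma_e\ge|z_e|\big(C-\theta-\chi_e-\eta(C+\chi_e)\big)=|z_e|\big(\theta-(1+\eta)\chi_e\big).$$

By A5, applied at the last common ancestor of $i$ and $k$, we have $\mathrm{Im}\,Z_{ik}\ge\kappa_xA_{ik}$. So $\mathrm{Im}\,\Pi_i\ge\kappa_x\Theta_i$. If $\chi_i>0$, then (16) and (14) give

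$$-\mathrm{Im}\,\lambda_i\ge\kappa_x(\theta+\chi_i)-\eta(C+\chi_i)\ge(\kappa_x-\eta)\chi_i.\qquad∎$$

### Curvature of the devices

Put $\hat D_i:=D_i/(uw_i)$. If $w_i=0$, then $D_i=0$, and we set $\hat D_i:=0$.

**Claim 3.** *$\Phi_i\ge\frac12(\kappa_x-\eta)\,w_i\chi_i\hat D_i^2$.*

*Proof.* Since $\Phi_i\ge0$, we may assume $\chi_i>0$ and $\Delta_i>0$. For $0<\epsilon<1$, let $s^\epsilon:=(1-\epsilon)s_i^*+\epsilon[s_i]\in\mathcal S_i$. Expanding, and then using (3d) and Lemma 1,

$$\begin{aligned}
|s^\epsilon-o_i|^2&=(1-\epsilon)|s_i^*-o_i|^2+\epsilon\big(\tau_i-2\langle o_i,[s_i]\rangle+|o_i|^2\big)-\epsilon D_i^2+\epsilon^2|[s_i]-s_i^*|^2\\
&\le\Delta_i^2/4-\epsilon(1-\epsilon)D_i^2.
\end{aligned}$$

So $s^\epsilon$ lies at distance at least $q:=\epsilon(1-\epsilon)D_i^2/\Delta_i$ from the boundary of $\mathcal D_i$. By A7, $s^\epsilon-\mathbf iq\in\mathcal S_i$. Item 2 of Lemma 2, together with A6 and convexity, gives

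$$0\le\varphi_i(s^\epsilon-\mathbf iq)-\varphi_i(s_i^*)\le\epsilon\Phi_i+q\,\mathrm{Im}\,\lambda_i.$$

Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $\Phi_i\ge-\mathrm{Im}(\lambda_i)D_i^2/\Delta_i$. Now use Claim 2, $\Delta_i\le2\sigma_i$, and $D_i^2/\sigma_i=w_i\hat D_i^2$. ∎

### The comparison

For a real vector $a$, write $|a|_\chi^2:=\sum_hw_h\chi_ha_h^2$. Define $R\ge0$ by

$$R^2:=\theta\sum_e|z_e|y_e^2+\tfrac12(\kappa_x-\eta)|\hat D|_\chi^2.$$

By (10) and Claims 1–3,

$$\mu_0(\tilde F-F^*)\ge R^2-(1+\eta)\sum_e|z_e|\chi_ey_e^2. \tag{18}$$

**Claim 4.** *There is a constant $\vartheta<1$ such that $(1+\eta)\sum_e|z_e|\chi_ey_e^2\le\vartheta R^2$.*

*Proof.* Sum the identity

$$\frac{V_e}{V_e^*}-\frac{V_{\hat e}}{V_{\hat e}^*}=\frac{z_e(J_e-\bar\alpha_eV_e)}{V_{\hat e}^*}$$

over $e\in\mathcal P_h$. This gives

$$\|V_h-V_h^*\|\le B_h:=1.1\sum_{e\in\mathcal P_h}|z_e|y_e. \tag{19}$$

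By (8), $x_h\le w_h(\hat D_h+B_h)$. Moreover

$$J_e-\bar\alpha_eV_e=(J_e-J_e^*)-\bar\alpha_e(V_e-V_e^*),$$

and $B$ is nondecreasing away from the root. With $\phi:=\hat D+2B$, we obtain

$$y_e\le\sum_{h\in\mathcal T_e}w_h\phi_h. \tag{20}$$

By Cauchy–Schwarz, monotonicity of $\chi$, and (13),

$$\sum_e|z_e|\chi_ey_e^2\le\sum_e|z_e|W_e\sum_{h\in\mathcal T_e}w_h\chi_h\phi_h^2\le\xi|\phi|_\chi^2. \tag{21}$$

To bound $|B|_\chi$, we cut the tree where $\Theta$ crosses $\theta$. Write $|z_e|=z_e'+z_e''$, where

$$z_e'':=\begin{cases}0,&\chi_e=0,\\ \chi_e/(2\nu_e),&\chi_{\hat e}=0<\chi_e,\\ |z_e|,&\chi_{\hat e}>0.\end{cases}$$

Since $\Theta_e-\Theta_{\hat e}=2\nu_e|z_e|$, both parts are nonnegative, and $\chi_e-\chi_{\hat e}=2\nu_ez_e''$. Split $A=A'+A''$ and $B=B'+B''$ accordingly. Then $2A''\mu=\chi$ and $2A'\mu=\Theta-\chi\le\theta$.

*The part below the cut.* By (20), $B_h''\le1.1\sum_jA_{hj}''w_j\phi_j$. Hence $(B_h'')^2\le1.21\,\xi\sum_jA_{hj}''w_j\phi_j^2$. Lemma 3 for $A''$, with (13), gives $\sum_hA_{jh}''w_h\chi_h\le2\xi\chi_j$. Therefore

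$$|B''|_\chi\le1.1\sqrt2\,\xi|\phi|_\chi\le1.56\,\xi|\phi|_\chi. \tag{22}$$

*The part above the cut.* If $A_{hk}''>0$, then $\mathcal P_h$ and $\mathcal P_k$ share a line below which $z'$ vanishes. In that case $A_{ih}'=A_{ik}'$ for every $i$. So

$$\sum_hA_{ih}'w_h\chi_h=2\sum_k\mu_kA_{ik}'\sum_hA_{hk}''w_h\le\xi\theta.$$

Consider the map $\Lambda:y\mapsto\big(\sum_{e\in\mathcal P_h}z_e'y_e\big)_h$, from $\ell^2$ with weights $z_e'$ to $\ell^2$ with weights $w_h\chi_h$. The operator $\Lambda\Lambda^*$ has the nonnegative matrix $(A_{ih}'w_h\chi_h)$. Its spectral radius is at most its largest row sum, so $\|\Lambda\|^2\le\xi\theta$. Therefore

$$|B'|_\chi^2\le1.21\,\xi\theta\sum_e|z_e|y_e^2. \tag{23}$$

Combine (22) and (23) with $\phi=\hat D+2B'+2B''$, and apply Cauchy–Schwarz:

$$(1-3.12\xi)|\phi|_\chi\le|\hat D|_\chi+2.2\Big(\xi\theta\sum_e|z_e|y_e^2\Big)^{1/2}\le\Big(\frac{2}{\kappa_x-\eta}+4.84\xi\Big)^{1/2}R.$$

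By (21), (14), and $1+\eta\le1/0.76$, the inequality of the claim holds with

$$\vartheta=\frac{(1-5\xi)/1.3+6.4\xi^2}{(1-3.12\xi)^2}.$$

The denominator exceeds the numerator by at least $0.23-2.4\xi+3.3\xi^2$. This is at least $0.023$ for $0<\xi\le0.1$. So $\vartheta<1$. ∎

### End of the proof

By (18) and Claim 4, every feasible $X$ satisfies $\mu_0(\tilde F-F^*)\ge(1-\vartheta)R^2$.

Suppose $\mu_0=0$. Then $R=0$ and $\chi>0$, so $D=0$. Lemma 1 gives $x=0$. Hence every feasible $X$ has $I=I^*$, $L=I^*I^{*H}$, and $\tilde F=F^*$.

Suppose $\mu_0>0$. Then $\tilde F\ge F^*$, so the lift of $I^*$ solves SDP+. At any solution $R=0$. Since $\theta>0$, inequality (19) gives $\|V_h-V_h^*\|=0$ for all $h$, that is, $ZYZ^H=0$.

Because $0\preceq L-II^H\preceq Y$, it follows that $Z(L-II^H)=0$. So $[s_i]=s_i(I)$ and $[|V_i|^2]=|V_i(I)|^2$ for all $i$. Thus $I$ is feasible for OPF, with cost $F^*$.

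In both cases SDP+ is exact, and the local optimum $I^*$ is global. ∎

## Appendix D. Proof of Theorem 4

We reduce from PARTITION. Given $n$ positive integers, multiply them by a rational $\epsilon>0$ so that the resulting numbers $a_i$ sum to $\alpha$. The question is whether $\sum_i\pm a_i=0$ for some choice of signs.

### Construction

Let $z:=1+\mathbf i$. Join the substation to a hub by a line of impedance $z/n$. Join the hub to $n$ leaves by lines of impedance $z$. The ports are the leaves, so $Z=z(\mathrm{Id}+\mathbf 1\mathbf 1^T/n)$.

With $J:=\sum_iI_i$, the import is $p_0=-\mathrm{Re}\,J$, and the squared hub voltage is $v=|1+zJ/n|^2$. Impose $v\le1$ and $|V_i|\ge0.9$. Let

$$\mathcal S_i:=\{za_i^2+y_i:\ -a_i\le y_i\le a_i\},\qquad f_i(s):=m\big(|s-za_i^2|^2-a_i^2\big).$$

Take $m=0$ in case 1 and $m=1/2$ in case 2.

We have $\sigma_i\le1.02a_i$, and the row and column sums of $|Z|$ equal $2\sqrt2$. This gives the stated loading bound and C1. At a feasible point $|I_i|<2a_i$. So all voltages are within $0.057$ of 1, and no lower bound binds.

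### The optimal cost decides PARTITION

Put $e_i:=a_i^2-|I_i|^2$. The power that leaf $i$ delivers to the hub is $s_i-z|I_i|^2=y_i+ze_i$. Its squared modulus is $v|I_i|^2$, which gives

$$e_i(v+2y_i+2e_i)=(a_i^2-y_i^2)-(1-v)a_i^2. \tag{24}$$

The factor $v+2y_i+2e_i$ lies in $[2/3,3/2]$. The power delivered to the substation is

$$\bar J=\sum_i(y_i+ze_i)-z|J|^2/n. \tag{25}$$

Substitute the imaginary part of (25) into $v=|1+zJ/n|^2$ to obtain

$$p_0=\sum_ie_i+\frac n2(1-v). \tag{26}$$

By (24) and (26), every feasible point satisfies

$$F=p_0-m\sum_i(a_i^2-y_i^2)\ \ge\ \frac16\sum_i(a_i^2-y_i^2)+\frac n3(1-v)\ \ge\ 0. \tag{27}$$

If a partition exists, take $I_i=\pm a_i$ with $J=0$. Then $v=1$ and $s_i=za_i^2\pm a_i$. This point is feasible and has $F=0$.

Conversely, consider any feasible point. By (24) and (27), $\sum_i|e_i|\le10F$. Then (26) gives $|\mathrm{Re}\,J|\le12F$. Since $|J|\le0.02$, the imaginary part of (25) gives $|J|\le23F$. By (25) again,

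$$\Big|\sum_iy_i\Big|=|\mathrm{Re}\,\bar J-\mathrm{Im}\,\bar J|\le33F.$$

Also $\sum_i(a_i-|y_i|)\le6F/\epsilon$, because $a_i\ge\epsilon$. Rounding each $y_i$ to the nearer endpoint therefore gives signs with $|\sum_i\pm a_i|\le39F/\epsilon$.

This signed sum is an integer multiple of $\epsilon$. So if no partition exists, every feasible point has $F\ge\epsilon^2/39$. The tolerance $\epsilon^2/80$ separates the two cases and has polynomially many bits.

### A strictly feasible point

Set $y_i=-a_i$. The map $I_i\mapsto\overline{s_i/V_i(I)}$ sends the polydisc $\{|I_i|\le2a_i\}$ into itself. By Brouwer's theorem it has a fixed point $I^\circ$, which is a power flow for these injections.

By (25), (26), and $e_i\le a_i^2$,

$$v-1\le\frac2n\sum_i(-a_i+2a_i^2)\le-\frac\alpha n.$$

So the upper bound has margin $\alpha/n$. Each lower bound has margin at least $0.943^2-0.81>0.07$. In particular the instances are feasible, which completes case 1.

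### The weakened condition

In case 2, take $\rho=0$ and $\Delta_i=2a_i$, so that $M=\frac12\mathrm{Id}$. Inequality (6) holds with $\underline F=0$ and $\Gamma=2\alpha$.

The row and column sums of $G$ are less than $1.2$. Hence, in spectral norm,

$$\|H_k\|\le9.8\,\|\beta_k\|_\infty+1.44\,\|N_k\|.$$

The three kinds of terms in C2 are bounded as follows.

- For the loss, $\|\beta_0\|_\infty\le0.04$, $N_0=0$, and $\overline c=1$. The term has norm less than $0.4$.
- For the upper bound, $\|\beta_k\|_\infty=\sqrt2/n$, $N_k=0$, and $\Gamma/\delta_k=2n$. The term has norm less than $28$.
- For a lower bound, $\|\beta_k\|_\infty\le2\sqrt2$, $\|N_k\|\le8$, and $\Gamma/\delta_k<0.3$. The term has norm less than $12$.

Therefore $\overline cH_0+(\Gamma/\delta_k)H_k\prec30\,\mathrm{Id}=60M$ for every $k\ge1$. ∎
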